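# A Fourier proof of the central limit theorem for self-normalized jump activity statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Todorov's central limit theorem for the empirical characteristic function of the self-normalized increments of a locally stable pure-jump semimartingale. The proof rests on one estimate for the conditional characteristic function of the increments, uniform in the frequency, which follows from Itô's formula. This estimate controls both the statistic and its normalizing power variation, so no pathwise approximation by a stable process is needed. It also removes the lower bound on the power in the original theorem. The limit law of the associated estimator of the jump activity index follows.

## 1. Introduction

We study a process on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ with dynamics

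$$dX_t=\alpha_t\,dt+\sigma_{t-}\,dL_t+dY_t, \tag{1.1}$$

observed at the times $0,1/n,\dots,1$. The small jumps of the Lévy process $L$ resemble those of a symmetric $\beta$-stable process, and $Y$ is a less active jump process. The aim is to estimate $\beta$ without knowing $\alpha$ and $\sigma$.

Estimators built from power variations are studied in [13] and [10]. The case where $X$ also has a diffusion component is treated in [1] and [4]. Todorov [11] divides each differenced increment by a local power variation and forms the empirical characteristic function of the ratios. His main result, Theorem 2 of [11], is a functional central limit theorem for this statistic after a bias correction. The statistic is used in [12] to test whether $\beta$ is constant, and is adapted in [9] to random observation times.

The proof in [11] is a pathwise comparison. It extends the probability space to extract a stable process from $L$, following [14], and [9] starts from the same decomposition. It then imports from [10] a bound on the resulting change in the power variation. Finally, it passes through three auxiliary versions of the local power variation and controls six terms in four lemmas.

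We compare conditional laws instead. The numerator of the statistic enters through a cosine, and the denominator through $|x|^p$, which is a mixture of the functions $1-\cos(ux)$. One bound on the conditional characteristic function (Lemma 1) therefore handles both. The time variation of $\sigma$ is also easy to treat: on the logarithmic scale, its first-order effect is a telescoping sum. What remains is one Taylor expansion with one remainder, and a martingale central limit theorem. The condition

$$p>\frac{\beta\beta'}{2(\beta-\beta')}\vee\frac{\beta-1}{2} \tag{1.2}$$

of [11] serves the pathwise comparison, and we do not need it.

The individual tools are not new. The Fourier formula for absolute moments is classical [2]. Lemma 1 is Duhamel's formula with frozen coefficients, the starting point of the parametrix method (see, e.g., [6]). Expectations of cosines of increments are central in [14] and [8], and related Lévy approximations appear in [4]. From [11] we keep the second-order expansion that produces the bias, and the splitting of sums into residue classes. The last step uses Bernstein's blocking.

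Section 2 lists the assumptions and Section 3 defines the statistic. Section 4 states the limit theorem, and Section 5 applies it to the estimation of $\beta$. Section 6 contains the proofs. We do not revisit the consistency result for a wider range of parameters, or the Brownian case, which are Theorems 1 and 4 of [11].

## 2. Setting and assumptions

Throughout, $1<\beta<2$ and $\beta'<\beta/2$. Characteristics refer to an odd truncation function.

**Assumption A.** $L$ is an $(\mathcal F_t)$-Lévy process with triplet $(0,0,\nu)$. The density of $\nu$ is $A|x|^{-1-\beta}+\nu'(x)$, where $A>0$ and $|\nu'(x)|\le K|x|^{-1-\beta'}$ near zero. The process $Y$ is the sum of its jumps. Their compensator is $dt\,\nu_t^Y(dx)$, and $\int(|x|^{\beta'+\iota}\wedge1)\,\nu^Y_t(dx)$ is locally bounded for every $\iota>0$.

**Assumption B.** The processes $\alpha$ and $\sigma$ are Itô semimartingales with locally bounded drift and no continuous martingale part. For some $\rho<2$, the jump compensator $dt\,F_t(dx)$ of each is such that $\int(|x|^\rho\wedge1)F_t(dx)$ is locally bounded. Neither $\sigma_t$ nor $\sigma_{t-}$ vanishes.

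Assumption A is that of [11] for $\beta'<\beta/2$. Assumption B is implied by its counterpart there, with any $\rho\in(\beta,2)$. The dependence among $L$, $Y$, $\alpha$ and $\sigma$ is arbitrary.

## 3. Construction of the statistic

Fix a power $p\in(0,\beta/2)$ and a block length $k=k_n$, and let $N=n-k-2$. Define

$$x_j=n^{1/\beta}\big(X_{(j+2)/n}-2X_{(j+1)/n}+X_{j/n}\big),\qquad V_i=\frac1k\sum_{j=i-k-1}^{i-2}|x_j|^p,$$

$$\widehat{\mathcal L}^n(u)=\frac1N\sum_{i=k+1}^{n-2}\cos\big(ux_i/V_i^{1/p}\big),\qquad u\ge0.$$

The factor $n^{1/\beta}$ cancels, so this is the statistic of [11] with the indices shifted by two. If $V_i=0$, the summand is set to one.

To describe the limit, let $S_0,S_1,S_2$ be independent with characteristic function $e^{-C|u|^\beta/2}$, where

$$C=C_{p,\beta}=\left[\frac{2^p\,\Gamma((1+p)/2)\,\Gamma(1-p/\beta)}{\sqrt\pi\,\Gamma(1-p/2)}\right]^{-\beta/p}.$$

Put $\eta_0=S_1-S_0$ and $\eta_1=S_2-S_1$. This value of $C$ gives $\mathbb E|\eta_0|^p=1$, and the pair $(\eta_0,\eta_1)$ has characteristic function

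$$\varphi(u,v)=\exp\Big(-\frac C2\big(|u|^\beta+|u-v|^\beta+|v|^\beta\big)\Big).$$

We set

$$\mathcal L(u)=e^{-Cu^\beta},\qquad G(u)=\frac\beta pCu^\beta\mathcal L(u),\qquad H(u)=G(u)\Big(\frac\beta pCu^\beta-\frac\beta p-1\Big).$$

Thus $G(u)$ and $H(u)$ are the first two derivatives of $w\mapsto\mathcal L(uw^{-1/p})$ at $w=1$. Finally, let

$$\tau_l=\operatorname{Cov}(|\eta_0|^p,|\eta_l|^p),\qquad \tau=\tau_0+2\tau_1,$$

$$f_u(x)=\cos(ux)-\mathcal L(u)+G(u)(|x|^p-1),$$

$$\Sigma(u,v)=\mathbb E[f_u(\eta_0)f_v(\eta_0)]+2\,\mathbb E[f_u(\eta_0)f_v(\eta_1)].$$

The kernel $\Sigma$ is symmetric because $\varphi$ is. When $\beta$ is replaced by another value $b$, we write $\mathcal L(u,b)$, $H(u,b)$, $\tau(b)$, and so on.

## 4. Limit theory for $\widehat{\mathcal L}^n(u)$

The bias-corrected statistic is

$$\widehat{\mathcal L}^n(u,b)'=\widehat{\mathcal L}^n(u)-\frac{H(u,b)\,\tau(b)}{2k}.$$

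**Theorem 1.** *Suppose that Assumptions A and B hold, and that*

$$0<p<\frac\beta2,\qquad k\asymp n^\varpi,\qquad \frac p\beta\vee\frac13<\varpi<\frac12. \tag{4.1}$$

*Then, for every $\bar u<\infty$,*

$$\sqrt n\,\big(\widehat{\mathcal L}^n(\cdot,\beta)'-\mathcal L\big)\Longrightarrow Z\quad\text{in }C[0,\bar u], \tag{4.2}$$

*where $Z$ is a centered Gaussian process with covariance $\Sigma$. If $\widetilde\beta-\beta=o_p(k/\sqrt n)$, then also*

$$\sup_{u\le\bar u}\sqrt n\,\big|\widehat{\mathcal L}^n(u,\widetilde\beta)'-\widehat{\mathcal L}^n(u,\beta)'\big|\stackrel{\mathbb P}{\longrightarrow}0. \tag{4.3}$$

In the notation of [11], $\tau=\Xi_0^{(2,2)}+2\Xi_1^{(2,2)}$ and

$$\Sigma(u,v)=(1,G(u))\,(\Xi_0+2\Xi_1)\,(1,G(v))^\top.$$

Hence $Z$ is the process $Z_1+GZ_2$ of that paper, and Theorem 1 is its Theorem 2 without the restriction (1.2).

## 5. Jump activity estimation

For fixed distinct $u,v>0$, Theorem 1 shows that

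$$\widetilde\beta=\frac{\log(-\log\widehat{\mathcal L}^n(u))-\log(-\log\widehat{\mathcal L}^n(v))}{\log(u/v)}$$

has error $O_p(1/k)$. This is $o_p(k/\sqrt n)$, so $\widetilde\beta$ can be used in (4.3).

The general estimator of [11] is defined as follows. Take disjoint, nonempty, bounded open intervals $I_1,\dots,I_J\subset\mathbb R_+$. Let $\widehat I_j\subset\mathbb R_+$ be random intervals whose endpoints converge in probability to those of $I_j$. Put

$$\mathbf W_{jl}(b)=\int_{I_j}\int_{I_l}\frac{\Sigma(u,v,b)}{\mathcal L(u,b)\mathcal L(v,b)}\,dv\,du,\qquad \mathbf M_j(b)=\int_{I_j}\partial_b\log\mathcal L(u,b)\,du,$$

and define $\widehat{\mathbf W},\widehat{\mathbf M}$ in the same way from the $\widehat I_j$. Then let

$$\widehat{\mathbf m}_j(b)=\int_{\widehat I_j}\log\frac{\widehat{\mathcal L}^n(u,\widetilde\beta)'}{\mathcal L(u,b)}\,du,\qquad \widehat\beta=\operatorname*{argmin}_{b\in(1,2)}\ \widehat{\mathbf m}(b)^\top\widehat{\mathbf W}(\widetilde\beta)^{-1}\widehat{\mathbf m}(b).$$

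These quantities are well defined with probability tending to one.

**Theorem 2.** *Assume the conditions of Theorem 1, and let $\widetilde\beta$ be any estimator with $\widetilde\beta-\beta=o_p(k/\sqrt n)$. If $J=1$, assume also that $\mathbf M(\beta)\ne0$ and that $\int_{I_1}\log\mathcal L(u,b)\,du$ takes its value at $b=\beta$ nowhere else on $[1,2]$. Then*

$$\sqrt n(\widehat\beta-\beta)\Longrightarrow\mathcal N\Big(0,\big(\mathbf M(\beta)^\top\mathbf W(\beta)^{-1}\mathbf M(\beta)\big)^{-1}\Big).$$

*Replacing $\mathbf M,\mathbf W,\beta$ by $\widehat{\mathbf M},\widehat{\mathbf W},\widehat\beta$ gives a consistent estimator of the variance.*

This is Theorem 3 of [11], with two corrections. The variance is printed there without the outer inverse. Also, identification is taken for granted there. It is automatic for $J\ge2$, but a single interval can have $\mathbf M(\beta)=0$, because $\partial_b\log\mathcal L(u,b)$ changes sign in $u$.

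## 6. Proofs

### 6.1. Notation

By (4.1), and since $\rho$ may be increased, we can fix exponents with

$$p\vee\beta'<\gamma<\frac\beta2,\qquad 2<\frac1\varpi<q<3\wedge\frac\beta p,\qquad \frac q{q-1}\le\rho<2.$$

Then

$$\delta_n:=n^{-1/\rho}+n^{\gamma/\beta-1}=o(n^{-1/2}).$$

We write $\mathbb E_j=\mathbb E(\cdot\mid\mathcal F_{j/n})$ and $s_j=|\sigma_{j/n}|$. Conditional expectations of functions of $(x_j,x_{j+1})$ are computed from a regular conditional law. The letter $K$ denotes nonrandom constants independent of $n$ and of the indices. The symbols $O(\cdot)$ and $o(\cdot)$ denote almost sure bounds with the same uniformity. We will use the identity

$$|x|^r=c_r\int_0^\infty(1-\cos ux)\,u^{-1-r}\,du,\qquad 0<r<2, \tag{6.1}$$

which follows by a change of variable.

### 6.2. Localization

The limits depend only on $p$ and $\beta$, so we may alter $X$ on an event of arbitrarily small probability (cf. [7], Section 4.4.1). This allows us to work with (1.1) under the following conditions.

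**Assumption S.**

(a) $L$ and $Y$ have bounded jumps, $\int|x|^\gamma\nu_t^Y(dx)\le K$, and $\nu(|x|>z)\le Kz^{-\beta}$ for $z>0$. Moreover, $\mathbb Ee^{\mathrm i\lambda L_t}=e^{t\Psi(\lambda)}$ with $|\Psi(\lambda)+\frac C2|\lambda|^\beta|\le K|\lambda|^\gamma$.

(b) $|\alpha|$, $|\sigma|$ and $1/|\sigma|$ are bounded. For $D=\alpha$ and for $D=|\sigma|$,

$$\mathbb E\Big(\sup_{t\le t'\le t+h}|D_{t'}-D_t|^\rho\,\Big|\,\mathcal F_t\Big)\le Kh,\qquad h\le1. \tag{6.2}$$

To obtain (a), stop $Y$ and delete the jumps of $L$ and $Y$ above a high level. The new Lévy density is $A|x|^{-1-\beta}+\nu''(x)$ with $\int|x|^\gamma|\nu''(x)|\,dx<\infty$. The new exponent is therefore

$$-c|\lambda|^\beta+\mathrm ic'\lambda+\int(e^{\mathrm i\lambda x}-1)\nu''(x)\,dx$$

for constants $c>0$ and $c'$, and the integral is $O(|\lambda|^\gamma)$. Move the term $c't$ of $L$ into the drift, which becomes $\alpha+c'\sigma$. Then rescale $L$ and $\sigma$ in opposite ways so that $c=C/2$.

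To obtain (b), stop the drift and $\sigma$ and delete their large jumps. Each becomes the sum of a Lipschitz process and a purely discontinuous martingale with $\int|x|^\rho F_t(dx)\le K$. The Burkholder–Davis–Gundy inequality and the subadditivity of $y^{\rho/2}$ give (6.2). Finally, for large $m$, clip the drift to $[-m,m]$ and $|\sigma|$ to $[1/m,m]$, keeping the original sign of $\sigma$. Clipping is Lipschitz, so it preserves (6.2).

By boundedness, (6.2) also holds with the exponent 2 in place of $\rho$.

### 6.3. Preliminary results

The first lemma is the key estimate.

**Lemma 1.** *Almost surely, for all real $u$ and $v$,*

$$\big|\mathbb E_j\,e^{\mathrm i(ux_j+vx_{j+1})/s_j}-\varphi(u,v)\big|\le K\delta_n\big((|u|+|v|)^\gamma\wedge1\big),$$

*where $K$ does not depend on $u$ and $v$.*

*Proof.* By continuity it suffices to fix $u$ and $v$. Let $t_0=j/n$ and $T=(j+3)/n$. Let $\theta_t$ equal $-u$, $u-v$ and $v$ on the three successive grid intervals of $(t_0,T]$. Put

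$$\lambda_t=\frac{n^{1/\beta}\theta_t}{s_j},\qquad \Lambda_t=\frac{Cn}2\int_t^T|\theta_{t'}|^\beta dt',\qquad U_t=\exp\Big(\mathrm i\int_{t_0}^t\lambda_{t'}(dX_{t'}-\alpha_{t_0}dt')-\Lambda_t\Big).$$

Then $|U_t|=e^{-\Lambda_t}$ and $U_{t_0}=\varphi(u,v)$. Since $\int\theta_t\,dt=0$, we have $U_T=e^{\mathrm i(ux_j+vx_{j+1})/s_j}$. Itô's formula gives

$$
\begin{aligned}
\mathbb E_jU_T-U_{t_0}={}&\mathbb E_j\int_{t_0}^TU_t\Big\{\mathrm i\lambda_t(\alpha_t-\alpha_{t_0})+\Psi(\lambda_t\sigma_t)+\frac C2|\lambda_ts_j|^\beta\Big\}dt\\
&+\mathbb E_j\sum_{t_0<t\le T}U_{t-}e^{\mathrm i\lambda_t\sigma_{t-}\Delta L_t}\big(e^{\mathrm i\lambda_t\Delta Y_t}-1\big).
\end{aligned}
$$

This formula allows for common jumps of $L$ and $Y$. The local martingale term has mean zero because $U$ is bounded and the other terms have integrable variation.

By Assumption S and $|e^{\mathrm iy}-1|\le2|y|^\gamma$, the right side has modulus at most

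$$K\int_{t_0}^Te^{-\Lambda_t}\Big\{n^{-1/\rho}\big(|\lambda_t|+|\lambda_t|^\beta\big)+|\lambda_t|^\gamma\Big\}dt\le K\delta_n\,n\int_{t_0}^Te^{-\Lambda_t}\big(|\theta_t|^\gamma+|\theta_t|^\beta\big)dt.$$

On a grid interval where $\theta_t=\theta$, we have

$$n\int e^{-\Lambda_t}dt\le\int_0^1e^{-C|\theta|^\beta y/2}dy\le\frac K{1+|\theta|^\beta}.$$

That interval therefore contributes at most $K\delta_n(|\theta|^\gamma\wedge1)$. ∎

Let $\mathcal V$ be the linear span of the functions $|x|^p$ and $\cos(ux)$, $u\ge0$.

**Lemma 2.** *For $l\in\{0,1\}$, $0<r<\beta$ and $f,g\in\mathcal V$,*

$$\mathbb E_j|x_{j+l}|^r\le K, \tag{6.3}$$

$$\mathbb E_jf(x_{j+l}/s_j)=\mathbb Ef(\eta_0)+O(\delta_n), \tag{6.4}$$

$$\mathbb E_j\big[f(x_j/s_j)\,g(x_{j+l}/s_j)\big]=\mathbb E[f(\eta_0)g(\eta_l)]+o(k/\sqrt n). \tag{6.5}$$

*Proof.* By Assumption S, $X$ is the sum of a Lipschitz process and a purely discontinuous martingale $M$. Its jump compensator $dt\,F^X_t(dx)$ satisfies $F_t^X(|x|>z)\le Kz^{-\beta}$. Since $1<\beta<2$, this gives

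$$\int|e^{\mathrm i\lambda x}-1-\mathrm i\lambda x|\,F^X_t(dx)\le2\int\big(|\lambda x|\wedge|\lambda x|^2\big)F_t^X(dx)\le K|\lambda|^\beta.$$

By Itô's formula, for $t\ge j/n$,

$$\mathbb E_j\big[1-\cos\big(un^{1/\beta}(M_{t+1/n}-M_t)\big)\big]\le K(|u|^\beta\wedge1).$$

Now (6.1) yields (6.3), as the Lipschitz part contributes only $O(n^{1/\beta-1})$ to $x_{j+l}$.

For cosines, (6.4) is Lemma 1. For $|x|^p$, integrate Lemma 1 using (6.1) and $p<\gamma$.

For (6.5), let $u,v>0$, and let $E(u,v)$ be the difference of the two expectations when $f=1-\cos(u\,\cdot)$ and $g=1-\cos(v\,\cdot)$. Lemma 1 gives $|E(u,v)|\le K\delta_n$. On the other hand, $(1-\cos y)^2\le4(|y|^{pq}\wedge1)$ and $pq<\beta$. So Cauchy–Schwarz and (6.3) bound each expectation by $K[(u\wedge1)(v\wedge1)]^{pq/2}$. A weighted geometric mean of the two bounds is

$$|E(u,v)|\le K\delta_n^{1-2\varpi}\,[(u\wedge1)(v\wedge1)]^{pq\varpi}.$$

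Since $q\varpi>1$, this can be integrated against $u^{-1-p}du$, against $v^{-1-p}dv$, or against both. Also $\delta_n^{1-2\varpi}=o(n^{\varpi-1/2})=o(k/\sqrt n)$. Bilinearity, with (6.4) for the constant terms, completes the proof. ∎

**Lemma 3.** *Let $r>1$ and $1\le m\le P$. Suppose that, for $P$ consecutive indices $j$, the variable $y_j$ is $\mathcal F_{(j+m)/n}$-measurable and $\mathbb E_jy_j=0$. Then*

$$\Big\|\sum_jy_j\Big\|_r\le K_r\,m\,(P/m)^{1/(r\wedge2)}\max_j\|y_j\|_r.$$

*Proof.* Each residue class modulo $m$ consists of at most $2P/m$ martingale differences. By Burkholder's inequality, its sum has norm at most $K_r\|(\sum y_j^2)^{1/2}\|_r\le K_r(\sum\|y_j\|_r^{r\wedge2})^{1/(r\wedge2)}$. Add over the $m$ classes. ∎

### 6.4. Proof of Theorem 1

Sums over $i$ run from $k+1$ to $n-2$, and all bounds are uniform in $u\in[0,\bar u]$.

**Step 1: the expansion.** Let $i^*=i-k-1$, $\xi_j=|x_j|^p-\mathbb E_j|x_j|^p$ and $W_i=V_i/s_i^p$. Define

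$$a_i=\frac1{k\,s_{i^*}^p}\sum_{j=i^*}^{i-2}\xi_j,\qquad d_i=\frac pk\sum_{j=i^*}^{i-2}\log\frac{s_j}{s_i},\qquad \omega_i=\max_{i^*\le j\le i}|s_j-s_i|.$$

Here $a_i$ is the sampling error of the local scale, and $d_i=O(\omega_i)$ reflects the movement of $\sigma$. All errors in this step will be bounded by

$$R_i=\delta_n+\omega_i^2+|a_i|\,\omega_i+|a_i|^q.$$

We have $\|\xi_j\|_q\le K$ by (6.3), so Lemma 3 with $m=2$ gives $\|a_i\|_q\le Kk^{-1/2}$. By (6.2), $\mathbb E\omega_i^2+\mathbb E\omega_i^\rho\le Kk/n$. Hölder's inequality then yields

$$\mathbb ER_i\le K\big(\delta_n+k/n+k^{-1/2}(k/n)^{1/\rho}+k^{-q/2}\big)=o(n^{-1/2}), \tag{6.6}$$

because $\varpi<1/2$, $\rho<2$ and $q\varpi>1$.

By (6.4), $|x_j|^p=s_j^p+\xi_j+O(\delta_n)$. Also $(s_j/s_i)^p-1=p\log(s_j/s_i)+O(\omega_i^2)$ for $i^*\le j\le i$, and $(s_{i^*}/s_i)^p=1+O(\omega_i)$. Hence

$$W_i=1+a_i+d_i+O(R_i). \tag{6.7}$$

In particular, $|W_i-1|>1/2$ forces $R_i\ge1/K$.

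Choose a smooth $h:\mathbb R\to(0,\infty)$ that equals $w^{-1/p}$ on $[1/2,3/2]$ and is constant for large $|w|$. Put $\phi_u(w)=\mathcal L(uh(w))$ and

$$\zeta_i(u)=\cos\big(uh(W_i)x_i/s_i\big)-\mathbb E_i\cos\big(uh(W_i)x_i/s_i\big).$$

We have $V_i^{-1/p}=h(W_i)/s_i$ unless $|W_i-1|>1/2$. Since $W_i$ is $\mathcal F_{i/n}$-measurable, Lemma 1 gives

$$\cos\big(ux_i/V_i^{1/p}\big)=\zeta_i(u)+\phi_u(W_i)+O(R_i).$$

The first three derivatives of $\phi_u$ are bounded, uniformly in $u\le\bar u$. By (6.7) and Taylor's formula,

$$
\begin{aligned}
\phi_u(W_i)&=\phi_u(1+a_i)+G(u)d_i+O(R_i)\\
&=\mathcal L(u)+G(u)(a_i+d_i)+\tfrac12H(u)a_i^2+O(R_i).
\end{aligned}
$$

The second line uses $a^2\wedge|a|^3\le|a|^q$. Summing over $i$ and applying (6.6), we obtain

$$N\big(\widehat{\mathcal L}^n(u)-\mathcal L(u)\big)=\sum_i\zeta_i(u)+G(u)\sum_i(d_i+a_i)+\frac{H(u)}2\sum_ia_i^2+o_p(\sqrt n). \tag{6.8}$$

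**Step 2: the three sums that do not involve $u$.** We show that

$$\sum_id_i=O(k),\qquad \sum_ia_i=\sum_i\frac{\xi_i}{s_i^p}+O_p(k),\qquad \sum_ia_i^2=\frac{N\tau}k+o_p(\sqrt n). \tag{6.9}$$

The first sum is $p$ times the average over $m=2,\dots,k+1$ of $\sum_i(\log s_{i-m}-\log s_i)$. Each of these telescopes to $2m$ bounded terms.

In the second sum, interchange the order of summation. Apart from $O(k)$ boundary terms with bounded coefficients, the result is $\sum_iw_i\xi_i$, where $w_i=k^{-1}\sum_{l=i-k+1}^is_l^{-p}$. This weight is $\mathcal F_{i/n}$-measurable and equals $s_i^{-p}+O(\omega_i)$. As $\mathbb E_i\xi_i^2\le K$, Lemma 3 gives $\|\sum_i(w_i-s_i^{-p})\xi_i\|_2\le K\sqrt k$.

For the third sum, let $l\in\{0,1\}$. By (6.2) and (6.4), $\xi_{j+l}$ differs from $|x_{j+l}|^p-s_j^p$ by a variable whose $\mathbb E_j$-second moment is $O(1/n)$. So (6.5) gives

$$\mathbb E_j[\xi_j\xi_{j+l}]=s_j^{2p}\tau_l+o(k/\sqrt n).$$

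Products at lag two or more have conditional mean zero. Moreover, $\mathbb E_{i^*}s_j^{2p}=s_{i^*}^{2p}+O(\sqrt{k/n})$ for $i^*\le j\le i$. Therefore

$$\mathbb E_{i^*}a_i^2=\frac{k\tau_0+2(k-1)\tau_1}{k^2}+o(n^{-1/2})=\frac\tau k+o(n^{-1/2}).$$

Lemma 3 with $m=k+1$ and $r=q/2$ gives

$$\Big\|\sum_i\big(a_i^2-\mathbb E_{i^*}a_i^2\big)\Big\|_{q/2}\le K(n/k)^{2/q}=o(\sqrt n),$$

since $2(1-\varpi)/q<2\varpi(1-\varpi)\le1/2$. This proves (6.9).

Now $k=o(\sqrt n)$ and $N/n\to1$. By (6.8) and (6.9), the claim (4.2) reduces to $Z_n\Rightarrow Z$, where

$$Z_n(u)=n^{-1/2}\sum_i\chi_i(u),\qquad \chi_i(u)=\zeta_i(u)+G(u)\,\xi_i/s_i^p.$$

Each $\chi_i(u)$ is $\mathcal F_{(i+2)/n}$-measurable, with $\mathbb E_i\chi_i(u)=0$ and $\|\chi_i(u)\|_q\le K$.

**Step 3: convergence of $Z_n$.** Fix $r\in(1,\beta)$. We have $|\cos uy-\cos vy|^2\le4|u-v|^r|y|^r$, and $G$ is Lipschitz on $[0,\bar u]$. So (6.3) and Lemma 3 give

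$$\mathbb E|Z_n(u)-Z_n(v)|^2\le K|u-v|^r.$$

Since $r>1$ and $Z_n(0)=0$, Kolmogorov's criterion ([3], Theorem 12.3) shows that $Z_n$ is tight in $C[0,\bar u]$.

To identify the limit, fix a finite linear combination $\chi_i=\sum_mc_m\chi_i(u_m)$, and put $f=\sum_mc_mf_{u_m}\in\mathcal V$. Both $W_i$ and $s_{i+1}/s_i$ tend to one in probability, uniformly in $i$. Together with Lemmas 1 and 2, this shows that

$$\chi_{i+l}-f(x_{i+l}/s_i)\to0,\qquad l=0,1,$$

in probability, uniformly in $i$. These differences are bounded in $L^q$ with $q>2$, so the convergence holds in $L^2$. By (6.5), uniformly in $i$,

$$\mathbb E_i[\chi_i\chi_{i+l}]\to\mathbb E[f(\eta_0)f(\eta_l)]\quad\text{in }L^1. \tag{6.10}$$

Cut the indices into consecutive blocks of length $k$. Discard the last index of each block, and the final incomplete block. Terms at lag two or more are orthogonal, so the discarded sum has variance $O(n/k+k)=o(n)$.

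The remaining block sums $B_1,B_2,\dots$ are martingale differences for the σ-fields at the starting times of the blocks. By (6.10), the sum of the conditional variances of the $B_m/\sqrt n$ converges in $L^1$ to the constant

$$\mathbb E[f(\eta_0)^2]+2\,\mathbb E[f(\eta_0)f(\eta_1)]=\sum_{m,m'}c_mc_{m'}\Sigma(u_m,u_{m'}).$$

By Lemma 3,

$$\sum_m\mathbb E|B_m/\sqrt n|^q\le K(k/n)^{q/2-1}\to0.$$

These are the variance and Lyapunov conditions of the martingale central limit theorem ([5], Section 3.2). Hence $n^{-1/2}\sum_mB_m$ is asymptotically centered normal with the displayed variance. The Cramér–Wold device now gives (4.2).

**Step 4: proof of (4.3).** It suffices to show that $H(u,b)\tau(b)$ is Lipschitz in $b$ near $\beta$, uniformly in $u\le\bar u$. For $H$ this is clear from its formula. For $\tau$, (6.1) gives

$$1+\tau_l(b)=c_p^2\int_0^\infty\!\!\int_0^\infty\frac{Q_b(u,v)}{(uv)^{1+p}}\,du\,dv,\qquad Q_b(u,v)=\mathbb E\big[(1-\cos u\eta_0)(1-\cos v\eta_l)\big],$$

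where the $\eta$'s have index $b$. The function $Q_b$ is a linear combination of values of $\varphi$ at linear functions of $(u,v)$.

Fix $r\in(1\vee2p,\beta)$, and keep $b$ in a compact subinterval of $(r,2)$. The derivatives of $|x|^b$ and $|x|^b\log|x|$ are locally Hölder of order $r-1$, with polynomially growing constants, while $\varphi$ decays exponentially. So $\partial_bQ_b$ is bounded and has an $(r-1)$-Hölder gradient, uniformly in $b$. It is even in each variable and vanishes on both axes. Consequently, for $u,v>0$,

$$|\partial_bQ_b(u,v)|\le K(u\wedge v\wedge1)^r\le K[(u\wedge1)(v\wedge1)]^{r/2}.$$

As $r/2>p$, this is integrable against $(uv)^{-1-p}$. Thus $\tau_l$ is Lipschitz near $\beta$. ∎

### 6.5. Proof of Theorem 2

We first check that $\mathbf W=\mathbf W(\beta)$ is positive definite. For $c\ne0$, put $f(x)=\sum_jc_j\int_{I_j}f_u(x)\mathcal L(u)^{-1}du$. Then

$$c^\top\mathbf Wc=\mathbb E[f(\eta_0)^2]+2\,\mathbb E[f(\eta_0)f(\eta_1)].$$

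Given $S_1$, the variables $f(\eta_0)$ and $f(\eta_1)$ are i.i.d., so the second term is nonnegative. The function $f$ is the sum of a constant, a multiple of $|x|^p$, and a nonzero cosine transform that vanishes at infinity. It is therefore continuous and not identically zero. Since $\eta_0$ has full support, the first term is positive.

By Theorem 1, $\sqrt n\,\widehat{\mathbf m}(\beta)\Rightarrow\mathcal N(0,\mathbf W)$. Moreover, uniformly in $b\in[1,2]$,

$$\widehat{\mathbf m}_j(b)\stackrel{\mathbb P}{\longrightarrow}\int_{I_j}\big(C_{p,b}u^b-C_{p,\beta}u^\beta\big)du.$$

For $b\ne\beta$, the integrand has just one zero on $(0,\infty)$, so its integrals over two disjoint intervals cannot both vanish. The same is true of $\partial_b(C_{p,b}u^b)$. Hence $\beta$ is the only zero of the limit, and $\mathbf M=\mathbf M(\beta)\ne0$. For $J=1$ these two facts are assumed.

The law of $(\eta_0,\eta_1)$ is weakly continuous in $b$, and near $\beta$ it has bounded moments of some order above $2p$. So $\Sigma$ is continuous in $(u,v,b)$, and $\widehat{\mathbf W}(\widetilde\beta)\to\mathbf W$ in probability. It follows that $\widehat\beta$ is consistent.

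Since $\partial_b\widehat{\mathbf m}=-\widehat{\mathbf M}$, the first-order condition and the mean value theorem give

$$\sqrt n(\widehat\beta-\beta)=(\mathbf M^\top\mathbf W^{-1}\mathbf M)^{-1}\mathbf M^\top\mathbf W^{-1}\sqrt n\,\widehat{\mathbf m}(\beta)+o_p(1).$$

This yields the limit law. The variance estimator is consistent by continuity. ∎
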